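\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
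\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\mathrm{red}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{\underline{#1}}\par\nopagebreak\smallskip}

\begin{document}

\title{Completely isometric classification of noncommutative function algebras, with and without weak-* continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L52, 47L55, 47A48}

\begin{abstract}
We study completely isometric isomorphisms between algebras $H^\infty(\fV)$ of bounded nc functions on subvarieties of nc operator balls. The classification theorems of Sampat and Shalit assume a scalar point, weak-* continuity and, in the homogeneous case, injectivity of the balls. We remove the scalar point and injectivity assumptions. We then show that, among injective balls, the continuity assumption can be removed for the row and column balls and for no others. In fact, all other injective balls give rise to one and the same operator algebra. In particular, the algebras $H^\infty(\fD_d)$ of the nc polydisks, $d \geq 2$, are all completely isometrically isomorphic. They have weak-* discontinuous automorphisms that fix every polynomial, and their predual is not strongly unique.
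\end{abstract}

\maketitle

\section{Introduction}

Noncommutative (nc) functions go back to Taylor's work on the functional calculus \cite{Tay73}; a modern account is \cite{KVV14}. The bounded nc functions on a nc variety $\fV$ form an operator algebra $H^\infty(\fV)$, and the isomorphism problem asks how much of $\fV$ this algebra remembers. Following the commutative work \cite{DRS11}, Salomon, Shalit and Shamovich treated subvarieties of the row ball \cite{SSS18,SSS20}. There, every completely isometric isomorphism is composition with a nc biholomorphism.

Sampat and Shalit \cite{SS25,SS24} replaced the row ball by the nc unit ball $\bB_\cE$ of a finite dimensional operator space $\cE$. They proved that $H^\infty(\fV_1)$ and $H^\infty(\fV_2)$ are isomorphic by a \emph{weak-* continuous} complete isometry exactly when the varieties are biholomorphic, provided that $\fV_2$ contains a \emph{scalar point} \cite[Theorem 4.10]{SS24}. For matrix-spanning homogeneous subvarieties of \emph{injective} balls, they showed that the biholomorphism can be replaced by a linear isomorphism of the balls \cite[Theorem 1.1]{SS24}. Recently, Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS26} determined the weak-* continuous finite dimensional representations of $H^\infty(\fV)$ and carried out the bounded and completely bounded classification. Their isomorphisms of $H^\infty$ algebras are again assumed to be weak-* continuous.

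This paper examines the three italicized hypotheses. In Section \ref{sec:weak} we show that two of them are unnecessary.

\begin{theorem}[Theorems \ref{thm:general} and \ref{thm:homogeneous}]\label{thm:A}
Let $\fV_1 \subseteq \bB_{\cE_1}$ and $\fV_2 \subseteq \bB_{\cE_2}$ be subvarieties of arbitrary nc operator balls.
\begin{enumerate}[leftmargin=*]
\item The weak-* continuous completely isometric isomorphisms $H^\infty(\fV_1) \to H^\infty(\fV_2)$ are precisely the maps $f \mapsto f \circ F$, where $F \colon \fV_2 \to \fV_1$ is a nc biholomorphism.
\item If the varieties are homogeneous and matrix-spanning, then such an isomorphism exists if and only if some complete isometry of $\cE_2$ onto $\cE_1$ carries $\fV_2$ onto $\fV_1$.
\end{enumerate}
\end{theorem}

Our main results concern the remaining hypothesis. For injective $\cE$, Theorem \ref{thm:dichotomy} says that the words ``weak-* continuous'' can be deleted from Theorem \ref{thm:A}, for all $\fV_1 \subseteq \bB_\cE$ and all $\fV_2$, if and only if $\cE$ is a row or a column space. For the injective balls themselves we obtain a complete classification with no continuity assumption.

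\begin{theorem}[Theorem \ref{thm:balls}]\label{thm:B}
Let $\cE_1$ and $\cE_2$ be finite dimensional injective operator spaces. Then $H^\infty(\bB_{\cE_1})$ and $H^\infty(\bB_{\cE_2})$ are completely isometrically isomorphic if and only if
\begin{enumerate}[leftmargin=*]
\item $\cE_1$ and $\cE_2$ are completely isometric, or
\item neither of them is a row space or a column space.
\end{enumerate}
\end{theorem}

For instance, $H^\infty(\fD_2) \cong H^\infty(\fD_3)$, so the operator algebra does not even determine the number of variables. By contrast, the norm closure $A(\bB_\cE)$ of the polynomials determines $\cE$ already through its completely bounded structure \cite{SSSS26}.

The mechanism behind Theorem \ref{thm:B} is developed in Section \ref{sec:hidden}. It is easiest to see for $\cE = M_2$. Consider the bounded nc rational functions
\begin{equation}\label{eq:intro}
s_j(X) = X_{22} + \zeta_j X_{21}(1 - \zeta_j X_{11})^{-1} X_{12}, \qquad \zeta_j = \exp(\ii j), \quad j = 1,2,\dots.
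\end{equation}
We show that every $f \in H^\infty(\bB_{M_2})$ is uniquely of the form $g(X, s_1(X), s_2(X), \dots)$, where $g(X,T_1,T_2,\dots)$ belongs to a class of bounded functions in whose definition the variables $T_j$ play no role. The algebra therefore has infinitely many hidden free variables, and adding one more does not change it. In Section \ref{sec:injective} we produce hidden variables of every matrix size over every injective ball other than the row and column balls, and deduce the classification. We end with consequences for questions of \cite{SS24} on preduals and representations.

The starting point of Section \ref{sec:hidden} is an idea of Agler, Tully-Doyle and Young \cite{ATY12}. They desingularize a realization on the commutative bidisk by splitting off $\ker(1 - D\tau)$ at a boundary point $\tau$. We do this at operator-valued boundary points, and prove that the functions which split off behave as independent variables.

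\section{NC Function Theory Preliminaries}

\subsection{\textbf{NC operator balls and their subvarieties}}

For an operator space $\cE$ with $0 < \dim \cE < \infty$, the \emph{nc operator ball} of $\cE$ is
\[
\bB_\cE = \bigsqcup_{n \geq 1} \{X \in M_n(\cE) : \|X\| < 1\}.
\]
A basis of $\cE$ provides coordinate functions $Z_1, \dots, Z_d$ and identifies $\bB_\cE$ with a ball $\mathbb{D}_Q$ of \cite{SS24}. The \emph{row space} $M_{1 \times d}$, the \emph{column space} $M_{d \times 1}$ and the C*-algebra $\bC^d$ give the row ball $\fB_d$, the column ball $\fC_d$ and the polydisk $\fD_d$.

A \emph{nc function} (or nc map) is graded and respects direct sums and similarities. A \emph{subvariety} $\fV \subseteq \bB_\cE$ is the joint zero set of some bounded nc functions on $\bB_\cE$; we always assume it is nonempty. The bounded nc functions on $\fV$, with the supremum matrix norms, form the operator algebra $H^\infty(\fV)$, and $A(\fV)$ is the norm closure of the polynomials in it. We write $I(\fV)$ for the ideal of functions in $H^\infty(\bB_\cE)$ that vanish on $\fV$; its zero set is $\fV$. A \emph{nc biholomorphism} between subvarieties is a nc map with a nc inverse.

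Each $f \in H^\infty(\bB_\cE)$ is holomorphic on every level and is the pointwise sum $\sum_k f_k$ of homogeneous free polynomials \cite[Theorem 7.21]{KVV14}. A subvariety $\fV$ is \emph{homogeneous} if $z\fV \subseteq \fV$ for $|z| < 1$. In that case, expanding $f(zX)$ in powers of $z$ shows that $f \in I(\fV)$ implies $f_k \in I(\fV)$ for all $k$. Hence $\fV$ is cut out by homogeneous polynomials, contains the scalar point $0$, and satisfies
\begin{equation}\label{eq:cone}
X \in \fV, \ z \in \bC, \ \|zX\| < 1 \implies zX \in \fV.
\end{equation}
We call $\fV$ \emph{matrix-spanning} if $I(\fV)$ contains no nonzero linear homogeneous polynomial.

Representations are unital, and $\Phi_X$ denotes evaluation at $X$. The \emph{fiber} $\pi^{-1}(X)$ over $X \in \bB_\cE(n)$ is the set of completely contractive representations $\Phi \colon H^\infty(\bB_\cE) \to M_n$ with $(\Phi(Z_1), \dots, \Phi(Z_d)) = X$.

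\subsection{\textbf{Known results}}

We use the following facts, together with the realization theorem (Theorem \ref{thm:realization} below).

\begin{enumerate}[label=(F\arabic*), leftmargin=*, itemsep=2mm]
\item\label{F:ext} Every element of $M_m(H^\infty(\fV))$ extends to an element of $M_m(H^\infty(\bB_\cE))$ of the same norm \cite[Corollary 3.4]{BMV18}.

\item\label{F:weak} $H^\infty(\fV)$ is the dual of the closed span of the matrix coefficients of the maps $\Phi_X$, $X \in \fV$, and the polynomials are weak-* dense \cite[Section 3]{SS24}. Consequently, composition with a nc map between subvarieties is a weak-* continuous, completely contractive homomorphism.

\item\label{F:DP} If $\cE$ is a row or a column space, then $\pi^{-1}(X) = \{\Phi_X\}$ for all $X \in \bB_\cE$. For rows this is \cite[Theorem 3.2]{DP98}; see also \cite[Theorem 6.1]{SSS18}. Columns follow by transposition: with $f^t(X) = f(X^t)^t$, if $\Phi$ is fibered over $X \in \fC_d$, then $f \mapsto \Phi(f^t)^t$ is fibered over $X^t \in \fB_d$.

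\item\label{F:Smith} A finite dimensional operator space is injective if and only if it is completely isometric to a finite $\ell^\infty$-direct sum $\bigoplus_i M_{p_i \times q_i}$ \cite{Smi00}.
\end{enumerate}

\section{Weak-* continuous classification of the algebras \texorpdfstring{$H^\infty(\fV)$}{H(V)}}\label{sec:weak}

In this section $\fV_1 \subseteq \bB_{\cE_1}$ and $\fV_2 \subseteq \bB_{\cE_2}$ are subvarieties of arbitrary nc operator balls.

\subsection{General varieties}

In \cite{SS24}, the scalar point serves to keep the induced map away from the boundary of the ball. The description of weak-* continuous representations in \cite{SSSS26} offers another route to this. The next lemma, a variant of the boundary value principle of \cite{SS25,SS24}, uses no weak-* continuity at all.

\begin{lemma}\label{lem:interior}
Let $\varphi \colon A(\fV_1) \to H^\infty(\fV_2)$ be a one-to-one, unital, completely contractive homomorphism. Then the nc map $F = (\varphi(Z_1), \dots, \varphi(Z_d))$ sends $\fV_2$ into the open ball $\bB_{\cE_1}$.
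\end{lemma}

\begin{proof}
Fix $X_0 \in \fV_2(n)$. There is a completely contractive linear map $\ell \colon \cE_1 \to M_n$ whose amplification satisfies $\|\ell(F(X_0))\| = \|F(X_0)\|$ \cite[Lemma 2.3.4]{ER00}. Regard $\ell$ as a matrix of linear polynomials, so that $\|\ell(Y)\| \leq \|Y\|$ for all $Y$. Applying $\varphi$ entrywise shows that $\ell \circ F$ has norm at most $1$ on $\fV_2$. In particular $\|F(X_0)\| \leq 1$. By \ref{F:ext}, $\ell \circ F$ extends to some $h$ in the closed unit ball of $M_n(H^\infty(\bB_{\cE_2}))$.

Suppose that $\|F(X_0)\| = 1$. The norm of $h(zX_0)$, for $\|zX_0\| < 1$, then attains its maximum at $z = 1$, so it is constant. Hence the value $h(0) \in M_n$ at the scalar origin has norm $1$. Choose unit vectors $a, b \in \bC^n$ with $b^* h(0) a = 1$, and put $k = b^* h a \in H^\infty(\bB_{\cE_2})$. For every $X \in \bB_{\cE_2}$ and every unit vector $\xi$, the function $z \mapsto \ip{k(zX)\xi, \xi}$ is bounded by $1$ and equals $1$ at $z = 0$. So it is constant, and $k \equiv 1$.

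Thus $\varphi(b^* \ell a) = 1 = \varphi(1)$. Since $\varphi$ is one-to-one, $b^* \ell a \equiv 1$ on $\fV_1$. This is impossible, because $\|\ell(Y)\| < 1$ for $Y \in \fV_1$.
\end{proof}

\begin{theorem}\label{thm:general}
A map $\varphi \colon H^\infty(\fV_1) \to H^\infty(\fV_2)$ is a weak-* continuous completely isometric isomorphism if and only if $\varphi(f) = f \circ F$ for a nc biholomorphism $F \colon \fV_2 \to \fV_1$.

Moreover, if $\pi^{-1}(Y) = \{\Phi_Y\}$ for all $Y \in \bB_{\cE_1}$, then every completely isometric isomorphism $H^\infty(\fV_1) \to H^\infty(\fV_2)$ is weak-* continuous.
\end{theorem}

\begin{proof}
The ``if'' part follows from \ref{F:weak}. Let $\varphi$ be a completely isometric isomorphism, and let $F \colon \fV_2 \to \bB_{\cE_1}$ be given by Lemma \ref{lem:interior}. For $X \in \fV_2$, the representation
\[
\Psi_X(f) = \varphi(f|_{\fV_1})(X), \qquad f \in H^\infty(\bB_{\cE_1}),
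\]
lies in $\pi^{-1}(F(X))$. If the fibers are singletons, then $\Psi_X = \Phi_{F(X)}$. The same holds if $\varphi$ is weak-* continuous, by density of the polynomials. In either case $I(\fV_1)$ vanishes at $F(X)$, so $F(X) \in \fV_1$ and $\varphi(f) = f \circ F$. In particular, $\varphi$ is weak-* continuous.

The inverse of a weak-* continuous isomorphism is weak-* continuous. Therefore $\varphi^{-1}$ is composition with a nc map $G \colon \fV_1 \to \fV_2$. Applying $\varphi\varphi^{-1}$ and $\varphi^{-1}\varphi$ to the coordinate functions gives $G = F^{-1}$.
\end{proof}

\subsection{Homogeneous varieties}

The next lemma plays two circle actions against each other. This idea underlies the disc trick \cite{DRS11}, the results of \cite{BKU78} used in \cite{SS25}, and the two-circle trick with which \cite{SSSS26} obtains origin-fixing maps in the bounded category. We include a direct proof of the version that we need.

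\begin{lemma}\label{lem:origin}
If $\fV_1$ and $\fV_2$ are homogeneous and nc biholomorphic, then some nc biholomorphism $F \colon \fV_2 \to \fV_1$ satisfies $F(0) = 0$.
\end{lemma}

\begin{proof}
Let $F$ be a biholomorphism and $a = F^{-1}(0)$. If $a \neq 0$, then by \eqref{eq:cone} and \ref{F:ext} the map $z \mapsto F(za/\|a\|)$ is holomorphic from the unit disk into $\bB_{\cE_1}(1)$. It vanishes at $z = \|a\|$, so the Schwarz lemma gives $\|F(0)\| \leq \|a\|$. By symmetry, $\|F(0)\| = \|F^{-1}(0)\|$ always holds. Let $\rho < 1$ be the infimum of this quantity over all biholomorphisms.

We claim that $\rho$ is attained. Take a minimizing sequence $F_k$ with inverses $G_k$. By \ref{F:ext}, their coordinates extend to uniformly bounded nc functions on the balls. By Montel's theorem we may assume that the extensions converge, locally uniformly on every level, to bounded nc maps $F$ and $G$. For $X \in \fV_2$ we have $\|F(zX)\| \leq 1$ whenever $\|zX\| < 1$, and $\|F(0)\| = \rho < 1$. The maximum principle gives $\|F(X)\| < 1$, and so $F(X) \in \fV_1$, since $\fV_1$ is relatively closed. Likewise $G(\fV_1) \subseteq \fV_2$. By locally uniform convergence, $F$ and $G$ are mutually inverse on the varieties. This proves the claim.

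Suppose that $a = G(0) \neq 0$. For real $t$, define a biholomorphism $G_t \colon \fV_1 \to \fV_2$ by
\[
G_t(Y) = G\big(\ii\, F(e^{\ii t} G(Y))\big).
\]
The function $\psi(z) = F(za)$ is holomorphic near $1$ and $\psi(1) = 0$. Therefore $\ii\psi(e^{\ii t}) = \psi(1-t) + O(t^2)$. The extension of $G$ is Lipschitz near $0$, so
\[
G_t(0) = G(\psi(1-t)) + O(t^2) = (1-t)a + O(t^2).
\]
For small $t > 0$ this has norm less than $\|a\| = \rho$, a contradiction.
\end{proof}

We can now prove \cite[Theorem 1.1]{SS24} for balls that need not be injective.

\begin{theorem}\label{thm:homogeneous}
If $\fV_1$ and $\fV_2$ are homogeneous and matrix-spanning, then the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $H^\infty(\fV_1)$ and $H^\infty(\fV_2)$ are isomorphic by a weak-* continuous complete isometry.
\item $\fV_1$ and $\fV_2$ are nc biholomorphic.
\item Some nc biholomorphism $\bB_{\cE_2} \to \bB_{\cE_1}$ carries $\fV_2$ onto $\fV_1$.
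\item Some linear complete isometry of $\cE_2$ onto $\cE_1$ carries $\fV_2$ onto $\fV_1$.
\item $A(\fV_1)$ and $A(\fV_2)$ are completely isometrically isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:general} gives $(1) \Leftrightarrow (2)$. The implications $(4) \Rightarrow (3) \Rightarrow (2)$ and $(4) \Rightarrow (5)$ are immediate.

$(5) \Rightarrow (2)$. Let $\varphi$ be the isomorphism and $F$ the map of Lemma \ref{lem:interior}. Then $\varphi(p) = p \circ F$ for polynomials $p$. As $\fV_1$ is cut out by polynomials, $F(\fV_2) \subseteq \fV_1$, and by continuity $\varphi(f) = f \circ F$ on $A(\fV_1)$. The same argument for $\varphi^{-1}$ yields the inverse of $F$.

$(2) \Rightarrow (4)$. Take $F$ as in Lemma \ref{lem:origin} and put $G = F^{-1}$. Let $\Lambda \colon \cE_2 \to \cE_1$ and $\Lambda' \colon \cE_1 \to \cE_2$ be the linear terms of bounded nc extensions of $F$ and $G$. Let $X \in \fV_2$ and $0 < |z| < 1$. The Schwarz lemma gives $\|F(zX)/z\| \leq \|X\|$, so $F(zX)/z \in \fV_1$ by \eqref{eq:cone}. Letting $z \to 0$ gives $\Lambda X \in \fV_1$.

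Differentiating $G(F(zX)) = zX$ at $z = 0$ gives $\Lambda'\Lambda X = X$. Since $\fV_2$ is matrix-spanning, $\Lambda'\Lambda$ is the identity. By symmetry, $\Lambda' = \Lambda^{-1}$ and $\Lambda(\fV_2) = \fV_1$.

Finally, the functions in $I(\fV_2)$ have no terms of degree $0$ or $1$. Hence
\[
\begin{bmatrix} 0 & X \\ 0 & 0 \end{bmatrix} \in \fV_2 \quad \text{for every } X \in \bB_{\cE_2}.
\]
The image of this point under $\Lambda$ lies in $\bB_{\cE_1}$, so $\|\Lambda X\| < 1$. Thus $\Lambda$ is completely contractive, and by symmetry so is $\Lambda^{-1}$.
\end{proof}

\begin{remark}
For injective balls, every biholomorphism as in (2) itself extends to one as in (3) \cite[Theorem 6.12]{SS25}. We make no such claim for general balls.
\end{remark}

\section{Realizations and hidden variables}\label{sec:hidden}

\subsection{Transfer functions}

The proof of Theorem \ref{thm:B} passes through infinite dimensional balls, on which we define the function algebra by realizations. A \emph{block} is a space $M_{p \times q} = \cL(\bC^q, \bC^p)$ with $1 \leq p, q \leq \infty$, where $\bC^\infty = \ell^2$. A \emph{block sum} $\cE = \bigoplus_{i \in I} M_{p_i \times q_i}$ is a finite or countable family of blocks. We write $\cP^{(\infty)}$ for the sum of countably infinitely many copies of a block $\cP$.

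For separable Hilbert spaces $\cH$ and $\cH'$, let $\cE(\cH, \cH')$ be the set of families $X = (X_i)_{i \in I}$ of operators
\[
X_i \colon \bC^{q_i} \otimes \cH \to \bC^{p_i} \otimes \cH' \quad \text{with} \quad \|X\| := \sup_i \|X_i\| < \infty.
\]
A \emph{point} of $\cE$ on $\cH$ is an $X \in \cE(\cH, \cH)$ with $\|X\| < 1$. A \emph{multiplicity} is a family $K = (K_i)_{i \in I}$ of Hilbert spaces, which may be zero. It determines
\[
K^- = \bigoplus_i K_i \otimes \bC^{q_i}, \qquad K^+ = \bigoplus_i K_i \otimes \bC^{p_i}, \qquad X_K = \bigoplus_i I_{K_i} \otimes X_i \colon K^- \otimes \cH \to K^+ \otimes \cH'.
\]
From now on we usually suppress tensor factors that are identity operators. A \emph{colligation} of size $m < \infty$ is a contraction
\[
\Gamma = \begin{bmatrix} A & B \\ C & D \end{bmatrix} \colon \bC^m \oplus K^+ \to \bC^m \oplus K^-.
\]
For $S \colon K^- \otimes \cH \to K^+ \otimes \cH$ with $\|S\| < 1$, put
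\[
\Gamma[S] = A + BS(1 - DS)^{-1}C = A + \sum_{n \geq 0} BS(DS)^nC.
\]
Equivalently, $\Gamma[S]h = Ah + By$, where $(x,y)$ is the unique solution of
\begin{equation}\label{eq:system}
x = Ch + Dy, \qquad y = Sx.
\end{equation}
Since $\|\Gamma[S]h\|^2 + \|x\|^2 \leq \|h\|^2 + \|y\|^2$, we have $\|\Gamma[S]\| \leq 1$. The series shows that $S \mapsto \Gamma[S]$ is holomorphic, and that it is continuous in the strong operator topology on each set $\{\|S\| \leq r\}$ with $r < 1$.

Let $\cS_m(\cE)$ be the set of \emph{transfer functions} $X \mapsto \Gamma[X_K]$ of colligations of size $m$, regarded as functions on all points of $\cE$. The entries of such a function lie in $\cS_1(\cE)$, with the same $D$. Averages and products of elements of $\cS_1(\cE)$ are realized by the colligations
\begin{equation}\label{eq:operations}
\begin{bmatrix} \frac{A_1 + A_2}{2} & \frac{B_1}{\sqrt2} & \frac{B_2}{\sqrt2} \\[1mm] \frac{C_1}{\sqrt2} & D_1 & 0 \\[1mm] \frac{C_2}{\sqrt2} & 0 & D_2 \end{bmatrix}
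\quad \text{and} \quad
\begin{bmatrix} A_1A_2 & B_1 & A_1B_2 \\ C_1A_2 & D_1 & C_1B_2 \\ C_2 & 0 & D_2 \end{bmatrix}.
\end{equation}
Constants of modulus at most $1$ are realized with $K = 0$. Hence $\cA(\cE) := \bigcup_{t > 0} t\,\cS_1(\cE)$ is a unital algebra.

\begin{definition}
We write $\cE \sim \cF$ if there is an algebra isomorphism $\cA(\cE) \to \cA(\cF)$ which, applied entrywise, carries $\cS_m(\cE)$ onto $\cS_m(\cF)$ for every $m$.
\end{definition}

\begin{theorem}[The realization theorem, \cite{AM15,BGM06,BMV18}]\label{thm:realization}
If $\cE$ is a finite dimensional block sum, then restriction to $\bB_\cE$ maps $\cS_m(\cE)$ onto the closed unit ball of $M_m(H^\infty(\bB_\cE))$.
\end{theorem}

This restriction is also one-to-one. Indeed, the terms $BX_K(DX_K)^nC$ are matrices of homogeneous free polynomials in the coordinates of $X$, and free polynomials are determined by their values on matrices. So for finite dimensional block sums, $\cE \sim \cF$ means exactly that $H^\infty(\bB_\cE)$ and $H^\infty(\bB_\cF)$ are completely isometrically isomorphic.

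\subsection{Circuits}

Let $L$ and $K$ be multiplicities. A vector in $L^\pm$ or $L^\pm \otimes \cH$ is \emph{finitely supported} if its $i$-th component vanishes for all but finitely many $i \in I$. We write $J \colon L \to K$ for a family of operators $J_i \colon L_i \to K_i$, with no uniform bound assumed. Such a family acts on finitely supported vectors of $L^\pm$ as $\bigoplus_i J_i \otimes I$.

\begin{definition}\label{def:circuit}
A \emph{circuit} over $\cE$ consists of a multiplicity $L$ with every $L_i$ finite dimensional, a nonempty finite or countable set $N$, orthonormal families $(u_e)_{e \in N}$ in $L^-$ and $(v_e)_{e \in N}$ in $L^+$ of finitely supported vectors, and weights $w_e > 0$ with $\sum_e w_e^2 = 1$. These must satisfy the following conditions.
\begin{enumerate}[label=(C\arabic*), leftmargin=*, itemsep=2mm]
\item\label{C1} For every $c \colon L \to L$ supported on a single index $i$,
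\[
\sum_e w_e^2 \ip{cu_e, u_e} = \sum_e w_e^2 \ip{cv_e, v_e}.
\]
\item\label{C2} If $c \colon L \to L$ is nonzero, $|\lambda| = 1$, and
\begin{equation}\label{eq:rigid}
\ip{cu_e, u_{e'}} = \lambda \ip{cv_e, v_{e'}} \quad \text{for all } e, e' \in N,
\end{equation}
then $\lambda$ is a root of unity. If moreover $\lambda = 1$, then $c$ is a scalar multiple of the identity.
\item\label{C3} The spaces $P^- = \{u_e : e \in N\}^\perp \subseteq L^-$ and $P^+ = \{v_e : e \in N\}^\perp \subseteq L^+$ are nonzero.
\end{enumerate}
The block $\cP = \cL(P^-, P^+)$ is the \emph{port} of the circuit.
\end{definition}

One should picture the output $v_e$ of $X_L$ being fed back into the input $u_e$, while $P^\pm$ are left open. Fix a circuit for the rest of this section. Let $\Delta \colon L^+ \to L^-$ be the partial isometry with $\Delta v_e = u_e$ and kernel $P^+$. Let $\cN = \ell^2(N)$, with standard basis $(\delta_e)$, and define the unit vectors
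\[
\omega = \sum_e w_e\, u_e \otimes \delta_e \in L^- \otimes \cN, \qquad \omega' = \sum_e w_e\, v_e \otimes \delta_e \in L^+ \otimes \cN.
\]
We first attach to the circuit a boundary point $\tau$ that detects it.

\begin{lemma}\label{lem:tau}
There is $\tau \in \cE(\cN, \cN)$ with $\|\tau\| \leq 1$, with $\tau_L\omega = \omega'$, and with $\tau_i = 0$ whenever $L_i = 0$, such that:
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item If $K$ is a multiplicity and $x \in K^- \otimes \cN$ satisfies $\|\tau_K x\| = \|x\|$, then for some $J \colon L \to K$,
\[
x = \sum_e w_e\, Ju_e \otimes \delta_e \quad \text{and} \quad \tau_K x = \sum_e w_e\, Jv_e \otimes \delta_e.
\]
\end{enumerate}
Moreover:
\begin{enumerate}[label=(\alph*), leftmargin=*, start=2]
\item If $y \in L^+ \otimes \cH$ and $z \in L^- \otimes \cH$ are finitely supported, then there are $\beta \in \cE(\cN, \cH)$ and $\gamma \in \cE(\cH, \cN)$ with $\beta_L\omega = y$ and $\gamma_L^*\omega' = z$.
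\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and an orthonormal basis $(\ell_a)$ of $L_i$. Write the $i$-th components of $\omega$ and $\omega'$ as $\sum_a \ell_a \otimes \omega_a$ and $\sum_a \ell_a \otimes \omega'_a$. Condition \ref{C1}, applied to matrix units, says that the finite families $(\omega_a)$ and $(\omega'_a)$ have the same Gram matrix.

These families are linearly independent. Otherwise some nonzero $c \in \cL(L_i)$ would annihilate both $\omega$ and $\omega'$, and hence every $u_e$ and $v_e$. It would then satisfy \eqref{eq:rigid} for every $\lambda$, contrary to \ref{C2}.

Let $\tau_i$ be the partial isometry with initial space $\operatorname{span}\{\omega_a\}$ that sends $\omega_a$ to $\omega'_a$. Then $\tau_L\omega = \omega'$. A vector $x$ as in (a) lies in the initial space of $\tau_K$. So its $i$-th component is $\sum_a \xi_a \otimes \omega_a$ with $\xi_a \in K_i$, and we set $J_i\ell_a = \xi_a$.

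For (b), write the $i$-th component of $y$ as $\sum_a \ell_a \otimes y_a$. By linear independence, we may let $\beta_i$ send $\omega_a$ to $y_a$ and vanish on $\{\omega_a\}^\perp$. Only finitely many $\beta_i$ are nonzero. Define $\gamma_i^*$ in the same way from $(\omega'_a)$ and $z$.
\end{proof}

\subsection{Reduced realizations}

Put $\zeta_j = \exp(\ii j)$ for $j \geq 1$, so that $\zeta_j/\zeta_k$ is not a root of unity when $j \neq k$. For a point $X$ of $\cE$ on $\cH$, define
\[
s_j(X) = \operatorname{proj}_{P^+ \otimes \cH}\, X_L(1 - \zeta_j\Delta X_L)^{-1}\big|_{P^- \otimes \cH}, \qquad s(X) = (s_j(X))_{j \geq 1}.
\]
If $h \in P^- \otimes \cH$, $x = h + \zeta_j\Delta y$ and $y = X_Lx$, then
\[
\|s_j(X)h\|^2 = \|y\|^2 - \|\Delta y\|^2 \leq \|X\|^2(\|h\|^2 + \|\Delta y\|^2) - \|\Delta y\|^2 \leq \|X\|^2\|h\|^2.
\]
Thus $\|s(X)\| \leq \|X\|$, and $(X, s(X))$ is a point of $\cE \oplus \cP^{(\infty)}$.

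We write points of $\cE \oplus \cP^{(\infty)}$ as $(X,T)$ and multiplicities as $(K,W)$, where $T = (T_j)_{j \geq 1}$ and $W = (W_j)_{j \geq 1}$. Thus $W^\pm = \bigoplus_j W_j \otimes P^\pm$.

\begin{definition}\label{def:reduced}
A colligation over $\cE \oplus \cP^{(\infty)}$ is \emph{reduced} if none of the numbers $\zeta_j$ is an eigenvalue of the operator $D(\tau_K \oplus 0)$ on $(K^- \oplus W^-) \otimes \cN$. We let $\cS_m^\rd$ be the set of transfer functions of reduced colligations of size $m$, and put $\cA^\rd = \bigcup_{t>0} t\,\cS_1^\rd$.
\end{definition}

The lower right corners in \eqref{eq:operations} are block triangular, with diagonal entries $D_1$ and $D_2$. So both operations preserve reducedness, and $\cA^\rd$ is a unital algebra. It contains the entries of every function in $\cS_m^\rd$.

\begin{theorem}\label{thm:hidden}
The substitution map
\[
(\sigma g)(X) = g(X, s(X))
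\]
is an algebra isomorphism of $\cA^\rd$ onto $\cA(\cE)$, and it carries $\cS_m^\rd$ onto $\cS_m(\cE)$ for every $m$.
\end{theorem}

\begin{proof}
Clearly $\sigma$ is a unital homomorphism. Let $\Gamma$ be a colligation over $\cE \oplus \cP^{(\infty)}$ with multiplicity $(K,W)$ and transfer function $g$. Define a multiplicity $\wt K$ for $\cE$ by $\wt K_i = K_i \oplus \bigoplus_j W_j \otimes L_i$. Then
\[
\wt K^\pm = K^\pm \oplus \bigoplus_j W_j \otimes L^\pm \supseteq K^\pm \oplus W^\pm.
\]
The formula $U(\mu \otimes v_e) = \zeta_j\, \mu \otimes u_e$, for $\mu \in W_j$, defines a unitary between the orthogonal complements of these subspaces. We call $\wt\Gamma = \Gamma \oplus U$ the \emph{expansion} of $\Gamma$. It is a colligation over $\cE$, with lower right corner $\wt D = D \oplus U$.

For a bounded sequence $T$ of operators $T_j \colon L^- \otimes \cH \to L^+ \otimes \cH$, let $T_W$ denote $\bigoplus_j I_{W_j} \otimes T_j$, extended by zero on $K^- \otimes \cH$. Operators from $P^- \otimes \cH$ to $P^+ \otimes \cH$ are also extended by zero.

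\step{Step 1: $\sigma$ maps $\cS_m^\rd$ into $\cS_m(\cE)$.}

We prove more: if $T_j \colon P^- \otimes \cH \to P^+ \otimes \cH$ and $\|X\| + \|T\| < 1$, then
\begin{equation}\label{eq:expansion}
\wt\Gamma[X_{\wt K} + T_W] = g(X, s(X) + T).
\end{equation}
Let $(x,y)$ solve \eqref{eq:system} for the left hand side. Let $x_j$ and $y_j$ be their components in $W_j \otimes L^- \otimes \cH$ and $W_j \otimes L^+ \otimes \cH$. Let $x_j'$ and $y_j'$ be the further projections onto $W_j \otimes P^- \otimes \cH$ and $W_j \otimes P^+ \otimes \cH$. Since $\Delta T_j = 0$,
\[
x_j - x_j' = \zeta_j\Delta y_j = \zeta_j\Delta X_Lx_j.
\]
Hence $x_j = (1 - \zeta_j\Delta X_L)^{-1}x_j'$ and $y_j' = (s_j(X) + T_j)x_j'$. So the projections of $x$ and $y$ onto $(K^\mp \oplus W^\mp) \otimes \cH$ solve \eqref{eq:system} for $\Gamma$ at the point $(X, s(X) + T)$, with the same value of $Ah + By$. This proves \eqref{eq:expansion}. Taking $T = 0$ shows that $\sigma g$ is the transfer function of $\wt\Gamma$.

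\step{Step 2: $\sigma$ maps $\cS_m^\rd$ onto $\cS_m(\cE)$.}

We show that every colligation $\Gamma'$ over $\cE$, with multiplicity $K'$ and corner $D'$, is the expansion of a reduced one. Call $J \colon L \to K'$ a \emph{copy of type $j$} if every $J_i$ is an isometry and $D'Jv_e = \zeta_jJu_e$ for all $e$. By Zorn's lemma, choose a maximal set of copies whose ranges are pairwise orthogonal in each $K_i'$.

Let $W_j$ be a Hilbert space with orthonormal basis indexed by the chosen copies of type $j$. Let $K_i$ be the orthogonal complement in $K_i'$ of all the chosen ranges. This identifies $K'$ with $\wt K$ in such a way that $D'$ extends $U$. A contraction that maps one closed subspace isometrically onto another also maps the orthogonal complement of the first into that of the second. Hence $\Gamma' = \Gamma \oplus U = \wt\Gamma$ for a colligation $\Gamma$ with multiplicity $(K,W)$.

Suppose that $D(\tau_K \oplus 0)x = \zeta_jx$ with $x \neq 0$. Comparing norms, we get $x \in K^- \otimes \cN$, $\|\tau_Kx\| = \|x\|$ and $D^*D\tau_Kx = \tau_Kx$. Lemma \ref{lem:tau}(a) therefore gives a nonzero $J \colon L \to K$ with
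\[
DJv_e = \zeta_jJu_e \quad \text{and} \quad D^*DJv_e = Jv_e \quad \text{for all } e.
\]
It follows that $\ip{Ju_e, Ju_{e'}} = \ip{Jv_e, Jv_{e'}}$ for all $e, e'$. By \ref{C2}, the family $c = (J_i^*J_i)$ is a positive scalar. So a multiple of $J$ is a copy orthogonal to all the chosen ones, contrary to maximality. Thus $\Gamma$ is reduced.

\step{Step 3: The eigenspaces of an expansion.}

We claim that if $\Gamma$ is reduced, then
\begin{equation}\label{eq:eigenspace}
\ker(\zeta_k - \wt D\tau_{\wt K}) = W_k \otimes \omega \quad \text{for every } k.
\end{equation}
The inclusion $\supseteq$ follows from $\tau_L\omega = \omega'$ and the definition of $U$. Conversely, let $\wt D\tau_{\wt K}x = \zeta_kx$. Lemma \ref{lem:tau}(a) expresses $x$ by means of some $J \colon L \to \wt K$, and then $\wt DJv_e = \zeta_kJu_e$ for all $e$.

Fix a unit vector $\mu \in W_j$, and let $c \colon L \to L$ be the component of $J$ in $\mu \otimes L$. Take the inner product of the last equation with $\mu \otimes u_{e'}$. Since $\wt D^*(\mu \otimes u_{e'}) = \bar\zeta_j\, \mu \otimes v_{e'}$, we obtain
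\[
\zeta_j\ip{cv_e, v_{e'}} = \zeta_k\ip{cu_e, u_{e'}}.
\]
By \ref{C2}, $c = 0$ if $j \neq k$, and $c$ is a scalar if $j = k$. As $\mu$ was arbitrary, $x = x_0 + x_1$ with $x_0 \in K^- \otimes \cN$ and $x_1 \in W_k \otimes \omega$. Then $D(\tau_K \oplus 0)x_0 = \zeta_kx_0$, so $x_0 = 0$ because $\Gamma$ is reduced.

\step{Step 4: $\sigma$ is one-to-one.}

Suppose that $\Gamma$ is reduced and $\sigma g = 0$. By Step 1, the transfer function of $\wt\Gamma$ vanishes at every point of $\cE$. Fix a point $X$ on $\cH$. We claim that
\begin{equation}\label{eq:vanish}
\wt\Gamma[X_{\wt K} + T_W] = 0
\end{equation}
for every sequence of operators $T_j \colon L^- \otimes \cH \to L^+ \otimes \cH$ with $\|X\| + \|T\| < 1$.

Compress the $T_j$ by increasing finite rank projections onto spans of finitely supported vectors, and truncate in $j$. This approximates $T_W$ strongly without increasing $\|T\|$. So we may assume that
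\[
T_W = \sum_{l=1}^r I_{W_{j_l}} \otimes y_lz_l^*,
\]
where $y_l \in L^+ \otimes \cH$ and $z_l \in L^- \otimes \cH$ are finitely supported. By Lemma \ref{lem:tau}(b), choose $\beta^l$ and $\gamma^l$ with $\beta^l_L\omega = \bar\zeta_{j_l}y_l$ and $(\gamma^l_L)^*\omega' = z_l$. Let $\beta \in \cE(\cN^r, \cH)$ be the row of the $\beta^l$, let $\gamma \in \cE(\cH, \cN^r)$ be the column of the $\gamma^l$, and let $Y = \bigoplus_l \bar\zeta_{j_l}\tau$.

Put $b = \max(\|\beta\|, \|\gamma\|)$, and take $t > 0$ with $\|X\| + tb^2 < 1$. For $0 < \epsilon < 1$, define
\[
X^\epsilon = \begin{bmatrix} X & \sqrt{t\epsilon}\,\beta \\ \sqrt{t\epsilon}\,\gamma & (1-\epsilon)Y \end{bmatrix}.
\quad \text{Then} \quad
\|X^\epsilon\| \leq \left\| \begin{bmatrix} \|X\| & b\sqrt{t\epsilon} \\ b\sqrt{t\epsilon} & 1-\epsilon \end{bmatrix} \right\| < 1,
\]
because $b^2t\epsilon < (1 - \|X\|)\epsilon$. So $X^\epsilon$ is a point of $\cE$ on $\cH \oplus \cN^r$, and $\wt\Gamma[X^\epsilon_{\wt K}] = 0$.

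Consider \eqref{eq:system} at this point, with $h \in \bC^m \otimes \cH$. Split $x = x_1 \oplus x_2$ and $y = y^{(1)} \oplus y^{(2)}$ according to $\cH \oplus \cN^r$. The second components satisfy
\[
x_2 = \wt Dy^{(2)} = \sqrt{t\epsilon}\,\wt D\gamma_{\wt K}x_1 + (1-\epsilon)\wt DY_{\wt K}x_2.
\]
Eliminating $x_2$ gives $y^{(1)} = S_\epsilon x_1$, where
\[
S_\epsilon = X_{\wt K} + t\,\beta_{\wt K}\,\Pi_\epsilon\,\wt D\,\gamma_{\wt K}, \qquad \Pi_\epsilon = \epsilon\big(1 - (1-\epsilon)\wt DY_{\wt K}\big)^{-1}.
\]
Here $\|\Pi_\epsilon\| \leq 1$, so $\|S_\epsilon\| \leq \|X\| + tb^2 < 1$. Therefore $\wt\Gamma[S_\epsilon]$ is the upper left corner of $\wt\Gamma[X^\epsilon_{\wt K}]$, and it vanishes.

By the mean ergodic theorem for Abel means, as $\epsilon \to 0$ the operators $\Pi_\epsilon$ converge strongly to the orthogonal projection $\Pi$ onto the fixed space of the contraction $\wt DY_{\wt K}$. By \eqref{eq:eigenspace} and the definition of $U$,
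\[
\Pi = \bigoplus_l I_{W_{j_l}} \otimes \omega\omega^* \quad \text{and} \quad \Pi\wt D = \bigoplus_l \zeta_{j_l} I_{W_{j_l}} \otimes \omega(\omega')^*.
\]
By the choice of $\beta$ and $\gamma$, this gives $\beta_{\wt K}\Pi\wt D\gamma_{\wt K} = T_W$. Thus $S_\epsilon \to X_{\wt K} + tT_W$ strongly, and $\wt\Gamma[X_{\wt K} + tT_W] = 0$ for all small $t > 0$. This expression is holomorphic in $t$ on a disk of radius greater than $1$, so \eqref{eq:vanish} follows.

By \eqref{eq:expansion} and \eqref{eq:vanish}, the holomorphic function $T \mapsto g(X,T)$ on the open unit ball of $\cP^{(\infty)}(\cH, \cH)$ vanishes near $s(X)$. Hence it vanishes identically. As $X$ was arbitrary, $g = 0$.
\end{proof}

\begin{definition}
A block sum $\cE$ \emph{absorbs} a block $\cP$ if $\cE \oplus \cG \sim \cE \oplus \cP^{(\infty)} \oplus \cG$ for every block sum $\cG$, including the empty one.
\end{definition}

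\begin{corollary}\label{cor:absorb}
If there is a circuit over $\cE$ with port $\cP$, then $\cE$ absorbs $\cP$.
\end{corollary}

\begin{proof}
Setting $L_i = 0$ on the added blocks gives circuits with port $\cP$ over both $\cE \oplus \cG$ and $\cE \oplus \cP^{(\infty)} \oplus \cG$. In both cases $\tau$ is simply extended by zero. Theorem \ref{thm:hidden} identifies the two algebras, together with their classes $\cS_m$, with the reduced algebras over
\[
(\cE \oplus \cG) \oplus \cP^{(\infty)} \quad \text{and} \quad (\cE \oplus \cP^{(\infty)} \oplus \cG) \oplus \cP^{(\infty)}.
\]
These block sums differ only by a relabeling of copies of $\cP$ on which $\tau$ vanishes. Definition \ref{def:reduced} is unaffected by such a relabeling, so the classes $\cS_m^\rd$ coincide.
\end{proof}

\section{Classification for injective nc operator balls}\label{sec:injective}

\subsection{Three circuits}

We write $\varepsilon_1, \varepsilon_2, \dots$ for the standard basis of each $\bC^{p_i}$ and $\bC^{q_i}$.

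\begin{example}[Loops]\label{ex:loops}
Let $\cE = M_{p \times q}$ and $L = \bC$. Take any orthonormal families $(u_e)$ in $\bC^q$ and $(v_e)$ in $\bC^p$ satisfying \ref{C3}, and any weights. Condition \ref{C1} is trivial, and \eqref{eq:rigid} reads $c = \lambda c$. So this is a circuit.

With a single pair $u = \varepsilon_1$, $v = \varepsilon_1$, we see that $M_{p \times q}$ absorbs $M_{(p-1) \times (q-1)}$ when $p, q \geq 2$. For $p = q = 2$ this gives the functions \eqref{eq:intro}. When $p = q = \infty$, the codimensions of the two families can be prescribed independently, so $M_{\infty \times \infty}$ absorbs every block.
\end{example}

\begin{example}[A chain]\label{ex:chain}
Let $\cE = M_{p \times q}^{(\infty)}$ with $p, q \geq 3$, and let $L_i = \bC$ for all $i \geq 1$. Write $\varepsilon_a^i$ for $\varepsilon_a$ in the $i$-th summand of $L^\pm$. For $i \geq 1$, put
\[
v_{(i,1)} = \varepsilon_1^i, \quad u_{(i,1)} = \varepsilon_1^{i+1}, \qquad v_{(i,2)} = \varepsilon_2^{i+1}, \quad u_{(i,2)} = \varepsilon_2^i, \qquad w_{(i,1)}^2 = w_{(i,2)}^2 = 2^{-i-1}.
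\]
Exchanging $(i,1)$ with $(i,2)$ exchanges the two sides of \ref{C1}, so that condition holds. Equation \eqref{eq:rigid} gives $c_{i+1} = \lambda c_i$ and $c_i = \lambda c_{i+1}$. Hence $\lambda^2 = 1$ if $c \neq 0$, and $c$ is constant if $\lambda = 1$. Both $P^-$ and $P^+$ contain all the vectors $\varepsilon_3^i$. Thus $M_{p \times q}^{(\infty)}$ absorbs $M_{\infty \times \infty}$.
\end{example}

The third circuit works for blocks of any size, even $1 \times 1$. Its rigidity resembles the well known rigidity of optimal strategies for the CHSH inequality.

\begin{example}[A Hadamard circuit]\label{ex:hadamard}
Let $k \in \{2,4\}$, and suppose that $\cE$ has at least $k$ blocks, labeled $1, \dots, k$. Let $R = (r_{ei})$ be the $k \times k$ matrix
\[
\frac{1}{\sqrt2}\begin{bmatrix} 1 & -1 \\ 1 & 1 \end{bmatrix} \quad \text{or} \quad \frac12 \begin{bmatrix} 1 & -1 \\ 1 & 1 \end{bmatrix} \otimes \begin{bmatrix} 1 & 1 \\ 1 & -1 \end{bmatrix}.
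\]
It is real orthogonal, has no zero entry, and satisfies $R^4 = -I$. Let $L_i = \bC^2$ for $1 \leq i \leq k$, and $L_i = 0$ otherwise. In both $L^-$ and $L^+$, let $a_i, b_i$ denote the two basis vectors of $L_i$ tensored with $\varepsilon_1$. Put $N = \{0, 1, \dots, k\}$ and
\begin{align*}
u_0 &= k^{-1/2}\sum_i a_i, & v_0 &= k^{-1/2}\sum_i b_i, & w_0^2 &= \frac12, \\
u_e &= b_e, & v_e &= \sum_i r_{ei}a_i, & w_e^2 &= \frac{1}{2k} \qquad (1 \leq e \leq k).
\end{align*}
Both families are orthonormal, and both sides of \ref{C1} equal $\operatorname{tr}(c_i)/(2k)$.

To check \ref{C2}, suppose that $c$ satisfies \eqref{eq:rigid}, and write
\[
\alpha_i = \ip{ca_i, a_i}, \quad \alpha'_i = \ip{cb_i, b_i}, \quad \theta_i = \ip{ca_i, b_i}, \quad \theta'_i = \ip{cb_i, a_i}.
\]
The equations with $e, e' \geq 1$ say that $\diag(\alpha')R = \lambda R\diag(\alpha)$. Since $R$ has no zero entry, $\alpha'_e = \lambda\alpha_i$ for all $e$ and $i$. In particular, all the $\alpha_i$ are equal. The equation with $e = e' = 0$ is $\sum_i \alpha_i = \lambda\sum_i \alpha_i'$, so $\alpha = \lambda^2\alpha$. The remaining equations are $\theta = \lambda R\theta'$ and $\theta' = \lambda R\theta$, whence
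\[
\theta = \lambda^4R^4\theta = -\lambda^4\theta.
\]
So $c \neq 0$ forces $\lambda^8 = 1$. If $\lambda = 1$, then $\theta = \theta' = 0$ and $c$ is a scalar.

Finally, $\dim P^\pm \geq 2k - (k+1) = k - 1$. Thus $\cE$ absorbs some block $M_{p \times q}$ with $p, q \geq k-1$.
\end{example}

\subsection{The classification theorems}

We combine these circuits in the manner of Pe\l czy\'nski's decomposition method.

\begin{proposition}\label{prop:collapse}
Let $\cE$ be a finite dimensional block sum that is not a single row or column block. Then $\cE \sim \cE \oplus \cF$ for every finite dimensional block sum $\cF$.
\end{proposition}

\begin{proof}
First, if $\cE$ absorbs $\cP_1$ and $\cP_1^{(\infty)}$ absorbs $\cP_2$, then $\cE$ absorbs $\cP_2$. Indeed,
\[
\cE \oplus \cG \sim \cE \oplus \cP_1^{(\infty)} \oplus \cG \sim \cE \oplus \cP_1^{(\infty)} \oplus \cP_2^{(\infty)} \oplus \cG \sim \cE \oplus \cP_2^{(\infty)} \oplus \cG.
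\]

By hypothesis, $\cE$ either has at least two blocks, or is a single block $M_{p \times q}$ with $p, q \geq 2$. By Example \ref{ex:hadamard} with $k = 2$, or by Example \ref{ex:loops}, it absorbs some block $\cP_1$. By Example \ref{ex:hadamard} with $k = 4$, the sum $\cP_1^{(\infty)}$ absorbs a block $\cP_2$ with at least three rows and three columns. By Example \ref{ex:chain}, $\cP_2^{(\infty)}$ absorbs $M_{\infty \times \infty}$. By Example \ref{ex:loops}, $M_{\infty \times \infty}$ absorbs every block, and hence so does $M_{\infty \times \infty}^{(\infty)}$.

Therefore $\cE$ absorbs every block $\cP$. Since $\cP^{(\infty)} \oplus \cP$ is a relabeling of $\cP^{(\infty)}$, we get
\[
\cE \oplus \cG \sim \cE \oplus \cP^{(\infty)} \oplus \cP \oplus \cG \sim \cE \oplus \cP \oplus \cG
\]
for all $\cP$ and $\cG$. Now add the blocks of $\cF$ one at a time.
\end{proof}

\begin{proposition}\label{prop:exotic}
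Let $\cE$ be as in Proposition \ref{prop:collapse}.
\begin{enumerate}[leftmargin=*]
\item The fiber $\pi^{-1}(X)$ is uncountable for every $X \in \bB_\cE$.
\item $H^\infty(\bB_\cE)$ has a completely isometric automorphism of order two that fixes every polynomial. This automorphism is not weak-* continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
As above, there is a circuit over $\cE$. Let $\sigma \colon \cA^\rd \to H^\infty(\bB_\cE)$ be the isomorphism of Theorem \ref{thm:hidden}. The matrix entries of the variables $X_i$ and $T_j$ are realized with $D = 0$, so they belong to $\cA^\rd$. The map $\sigma$ sends the former to the coordinate functions of $\bB_\cE$.

For $X \in \bB_\cE(n)$ and any point $T$ of $\cP^{(\infty)}$ on $\bC^n$, the map $f \mapsto (\sigma^{-1}f)(X,T)$ therefore lies in $\pi^{-1}(X)$. Different $T$ give different representations, which proves (1).

The map $g(X,T) \mapsto g(X,-T)$ replaces $\Gamma$ by $\Gamma(I \oplus I_{K^+} \oplus -I_{W^+})$. This leaves $D(\tau_K \oplus 0)$ unchanged, so the map preserves every $\cS_m^\rd$. Conjugating by $\sigma$ gives the automorphism in (2). It is not the identity, so by \ref{F:weak} it cannot be weak-* continuous.
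\end{proof}

We can now say exactly for which injective balls the classification holds without the continuity hypothesis.

\begin{theorem}\label{thm:dichotomy}
For a finite dimensional injective operator space $\cE$, the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $\cE$ is completely isometric to a row space or a column space.
\item $\pi^{-1}(X) = \{\Phi_X\}$ for every $X \in \bB_\cE$.
\item Whenever $\fV_1$ is a subvariety of $\bB_\cE$ and $\fV_2$ is a subvariety of any nc operator ball, every completely isometric isomorphism $H^\infty(\fV_1) \to H^\infty(\fV_2)$ is composition with a nc biholomorphism.
\item Every completely isometric automorphism of $H^\infty(\bB_\cE)$ is weak-* continuous.
\item If $\cF$ is a finite dimensional operator space and $H^\infty(\bB_\cF)$ is completely isometrically isomorphic to $H^\infty(\bB_\cE)$, then $\cF$ is completely isometric to $\cE$.
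\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1) \Rightarrow (2)$ is \ref{F:DP}, $(2) \Rightarrow (3)$ is Theorem \ref{thm:general}, and $(3) \Rightarrow (4)$ follows from \ref{F:weak}. A whole ball is homogeneous and matrix-spanning, so Theorem \ref{thm:homogeneous} gives $(3) \Rightarrow (5)$.

If (1) fails, then by \ref{F:Smith} we may identify $\cE$ with a block sum as in Proposition \ref{prop:collapse}. Then (4) fails by Proposition \ref{prop:exotic}, and (5) fails because $\cE \sim \cE \oplus \bC$.
\end{proof}

For subvarieties of the row ball, the automatic continuity in (3) also follows from the uniqueness of the predual proved by Kennedy and Yang \cite{KY14}.

\begin{theorem}\label{thm:balls}
Let $\cE_1$ and $\cE_2$ be finite dimensional injective operator spaces. The algebras $H^\infty(\bB_{\cE_1})$ and $H^\infty(\bB_{\cE_2})$ are completely isometrically isomorphic if and only if $\cE_1$ and $\cE_2$ are completely isometric, or neither is completely isometric to a row or a column space. In the latter case, both algebras are completely isometrically isomorphic to $H^\infty(\fD_2)$.
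\end{theorem}

\begin{proof}
If one of the spaces is a row or a column space, apply Theorem \ref{thm:dichotomy}(5). If neither is, then \ref{F:Smith} and Proposition \ref{prop:collapse} give
\[
\cE_1 \sim \cE_1 \oplus \cE_2 \sim \cE_2.
\]
The same argument applies with $\bC \oplus \bC$ in place of $\cE_2$, which proves the last assertion.
\end{proof}

\subsection{Consequences and open questions}

\begin{remark}
Sampat and Shalit ask whether the strong uniqueness of the predual of $H^\infty(\fB_d)$ persists for other balls \cite[Remark 3.2]{SS24}. It fails for every injective ball other than the row and column balls. Indeed, the adjoint of the automorphism in Proposition \ref{prop:exotic} moves the canonical predual to a different subspace of $H^\infty(\bB_\cE)^*$, which is again an isometric predual.
\end{remark}

\begin{remark}
Whether fibers over interior points are singletons was asked in \cite[Section 5]{SS24}, and an example of a non-singleton fiber was given in \cite{SSSS26}. Proposition \ref{prop:exotic} and \ref{F:DP} decide the question at every point of every injective ball. Right regular balls, in the sense of \cite[Section 5]{SS24}, have singleton fibers. So an injective ball can be right regular only if it is a row or a column ball.
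\end{remark}

\begin{remark}
Section \ref{sec:hidden} depends on the block structure of injective spaces. We do not know whether some non-injective operator space satisfies conditions (2)--(5) of Theorem \ref{thm:dichotomy}. Nor do we have a classification without weak-* continuity for proper subvarieties, except when one of them lies in a row or a column ball.
\end{remark}

\end{document}
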